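\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\LL}{\ell\ell}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Takahashi-Dao's inequality in higher dimension]
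{Takahashi-Dao's inequality in higher dimension, Mumford's semistability
and the strong Rees property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the inequality $e(I)\le (d-1)!(\mu(I)-d+1)\LL(I)$ holds for all
integrally closed $\m$-primary ideals of a $d$-dimensional local ring. We
prove it for all three-dimensional canonical singularities. In every dimension
$d\ge4$ it fails for Gorenstein terminal singularities, whatever constant
replaces $(d-1)!$. This answers a question of Dao and Smirnov.

In arbitrary dimension we relate the inequality to Mumford's semistability. We
prove that every $F$-pure complete intersection of characteristic two is
semistable and satisfies $e(I)\le(d-1)!\,\mu(I)\LL(I)$.

Finally, over an algebraically closed field, we prove the conjecture of
Puthenpurakal, Watanabe and Yoshida on rings in which only the powers of $\m$
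have the strong Rees property.
\end{abstract}
\maketitle

\section{Introduction}
Let $(A,\m)$ be a Noetherian local ring of dimension $d\ge2$ with infinite
residue field. For an $\m$-primary ideal $I$ we write $e(I)$ for the
multiplicity, $\mu(I)$ for the minimal number of generators, and $\LL(I)$ for
the least $r$ with $\m^r\subset I$. The next question arose from comparing two
bounds of Dao and Takahashi \cite{DT} for the dimension of the singularity
category.

\begin{quest}[Takahashi-Dao; see {\cite[Question 5.1]{PWY}}]\label{Q1}
For which $A$ does
\begin{equation}
e(I)\le (d-1)!\,(\mu(I)-d+1)\cdot\LL(I) \tag{TD}
\end{equation}
hold for every integrally closed $\m$-primary ideal $I$?
\end{quest}

In this case we say that $A$ \emph{satisfies} (TD). For normal surface
singularities, Puthenpurakal, Watanabe and Yoshida \cite{PWY} and Dao and
Smirnov \cite{DS} showed that (TD) holds exactly when $\m$ is a $p_g$-ideal;
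this covers all rational surface singularities. Dao and Smirnov also proved
(TD) for regular rings and for three-dimensional compound Du Val singularities,
and they asked the following.

\begin{quest}[{\cite[Question 1.3]{DS}}]\label{Q2}
Does every Gorenstein terminal singularity satisfy $\mathrm{(TD)}$?
\end{quest}

Our first result treats threefolds far beyond the compound Du Val case. In
particular, the multiplicity of $A$ is not bounded.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{three}.}
Let $A$ be a three-dimensional Cohen-Macaulay normal singularity in
characteristic zero, and $I$ an integrally closed $\m$-primary ideal.
\begin{enumerate}
\item If $A$ is canonical, or Gorenstein and log canonical, then
$e(I)\le(2\mu(I)-4)\LL(I)$; that is, $A$ satisfies (TD).
\item If $(A,\Delta)$ is klt for some $\Delta$, then $e(I)\le(2\mu(I)-3)\LL(I)$.
\item If $(A,\Delta)$ is log canonical for some $\Delta$, then
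$e(I)\le(2\mu(I)-2)\LL(I)$.
\end{enumerate}

\par\vspace{2mm}
Each of the three bounds is attained, and no bound of this shape holds for
rational singularities (Example \ref{sharp}). In Section 4 we show that the
picture changes in dimension four. Together these results settle Question
\ref{Q2} in every dimension.

\par\vspace{2mm}\noindent
{\bf Corollary \ref{dichotomy}.}
In characteristic zero, the following conditions on $d\ge2$ are equivalent:
\begin{enumerate}
\item Every canonical singularity of dimension $d$ satisfies (TD).
\item Every Gorenstein terminal singularity of dimension $d$ satisfies (TD).
\item There is a constant $C$ such that $e(I)\le C\mu(I)\LL(I)$ for all
integrally closed $\m$-primary ideals in all such terminal singularities.
\item $d\le3$.
\end{enumerate}

\par\vspace{2mm}
So discrepancies do not control (TD) in higher dimension. We relate it instead
to the \emph{semistability} of local rings, which Mumford \cite{Mu} introduced
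as a necessary condition for asymptotic Chow semistability. In Section 6 we
prove that (TD) forces $A$ to be semistable at the generic point of every
surface of codimension $d-2$, and that $B[[s,t]]$ satisfies (TD) if and only if
$B$ is semistable. Thus Question \ref{Q1} contains Mumford's problem of
classifying semistable singularities.

Ma and Smirnov \cite{MS} proved that semistable singularities are semi-log
canonical under mild assumptions. In the other direction they established
semistability for simple normal crossings, for rings of generic maximal minors,
and for many surface singularities. Asymptotic results for ideals of large
colength are in \cite{HMQS,CL}. The next theorem gives a general criterion,
valid in all dimensions. Gorenstein terminal threefolds are hypersurfaces, so
it can also be read as a positive substitute for Question \ref{Q2}.

\par\vspace{2mm}\noindent
{\bf Theorem \ref{CI}.}
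Let $A$ be an $F$-pure complete intersection of characteristic two.
\begin{enumerate}
\item $A$ is semistable.
\item $e(I)\le(d-1)!\,\mu(I)\LL(I)$ for every integrally closed $\m$-primary
ideal $I$.
\item If $A/(x,y)$ is $F$-pure for some regular sequence $x,y$, then $A$
satisfies (TD).
\end{enumerate}

\par\vspace{2mm}
Parts (1) and (3) lift to characteristic zero (Corollary \ref{lift}). For
example, a hypersurface singularity with integer coefficients is semistable as
soon as some squarefree monomial has an odd coefficient. Our proof uses the
prime two in an essential way, and we do not know whether the theorem holds in
odd characteristic.

\par\vspace{2mm}
The approach of \cite{PWY} to Question \ref{Q1} rests on the \emph{strong Rees
property} (SRP): an $\m$-primary ideal $I$ has it if $\mu(J)<\mu(I)$ whenever
$J\supsetneq I$. That paper ends with the following conjecture.

\begin{conj}[{\cite[Conjecture 6.2]{PWY}}]\label{C}
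If only powers of $\m$ have SRP, then $d=2$, and $A$ is regular or
$\widehat A\cong k[[X^e,X^{e-1}Y,\dots,Y^e]]$ for some $e$.
\end{conj}

In Section 7 we prove this conjecture and its converse when $A$ contains a
field and $A/\m$ is algebraically closed. Neither assumption can be omitted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
Unless otherwise stated, $(A,\m,k)$ is a Noetherian local ring of dimension
$d\ge2$ and $k$ is infinite. An element of $\m$ is \emph{general} if its class
lies in a suitable nonempty Zariski open subset of $\m/\m^2$. We refer to
\cite{HS} for integral closures, reductions and Rees valuations.

\subsection{$\m$-full ideals and hyperplane sections}
The following reduction to a hyperplane section is taken from J.~Watanabe
\cite{JW} and from \cite[Section 3]{DS}.

\begin{lemma}\label{section}
Let $I$ be $\m$-primary and $x\in\m$. Put $B=A/xA$ and $J=IB$.
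\begin{enumerate}
\item[$(1)$] $\mu(I)\le\ell(B/\m J)$, with equality if $\m I:x=I$. This is the
case if $I$ is integrally closed and $x$ is general.
\item[$(2)$] If $\dim B=d-1$, then $e(I)\le e(J)\cdot\LL(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $x$ on $A/\m I$ has cokernel $B/\m J$. Its kernel
$(\m I:x)/\m I$ has the same length and contains $I/\m I$. A general $x$
satisfies $v(x)=v(\m)$ for all Rees valuations $v$ of $I$, and then
$\m I:x\subset\overline I$.

(2) Put $r=\LL(I)$. Since $x^r\in I$, we have
\[
\ell(I^{n-1}/I^n)\le\ell((I^n:x^r)/I^n)=\ell(A/(I^n+x^rA))\le r\,\ell(B/J^n).
\]
Now compare the leading terms.
\end{proof}

\subsection{Semistable local rings}
\begin{defn}[\cite{Mu,MS}]
A Noetherian local ring $B$ of dimension $n$ is \emph{Lech-stable} if
$e(W)\le n!\,\ell(B/W)$ for every proper ideal $W$ of finite colength. It is
\emph{semistable} if $B[[t]]$ is Lech-stable.
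\end{defn}

Both notions depend only on the completion. As Mumford observed, it is enough
to test semistability on ideals $\sum_j\fa_jt^j$ with
$\fa_0\subset\fa_1\subset\cdots\subset B$. Indeed, passing to the $t$-adic
initial ideal keeps the colength and does not lower the multiplicity.

\begin{lemma}[{\cite[Remark 3.4]{DS}}]\label{LechTD}
In Lemma $\ref{section}$, assume that $\m I:x=I$ and that $B$ is Lech-stable of
dimension $d-1$. Then $I$ satisfies the inequality $\mathrm{(TD)}$.
\end{lemma}

\begin{proof}
We have $\mu(I)=\ell(B/J)+\mu(J)\ge e(J)/(d-1)!+d-1$. Apply Lemma
\ref{section}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Takahashi-Dao's inequality in dimension three}
In this section $A$ is the local ring at a closed point of a normal threefold
over an algebraically closed field $k$ of characteristic zero, and we assume
that $A$ is Cohen-Macaulay. The last condition is automatic for klt pairs and
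for canonical singularities. We use the terminology of \cite{KM}; $\Delta$
denotes an effective $\bbQ$-divisor such that $K_A+\Delta$ is $\bbQ$-Cartier.

\begin{thm}\label{three}
Let $I$ be an integrally closed $\m$-primary ideal.
\begin{enumerate}
\item[$(1)$] If $A$ is canonical, or Gorenstein and log canonical, then
$e(I)\le(2\mu(I)-4)\LL(I)$.
\item[$(2)$] If $(A,\Delta)$ is klt, then $e(I)\le(2\mu(I)-3)\LL(I)$.
\item[$(3)$] If $(A,\Delta)$ is log canonical, then $e(I)\le(2\mu(I)-2)\LL(I)$.
\end{enumerate}
\end{thm}

A general hyperplane section of $A$ need not be Lech-stable, so Lemma
\ref{LechTD} does not apply. The point is that the factor $\m$ in
$\ell(B/\m J)$ makes up for what is lost by adjunction.

We fix some notation, taking $\Delta=0$ in case (1). Let $f\colon X\to\Spec A$
be a projective resolution which is an isomorphism over the regular locus of the
punctured spectrum, and on which $\m\calO_X=\calO_X(-M_X)$ and
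$I\calO_X=\calO_X(-Z_X)$ are invertible. Write
\[
K_X+\Delta_X=f^*(K_A+\Delta)+\sum_E a_EE,\qquad M_X=\sum_E m_EE,
\]
where $\Delta_X$ is the strict transform of $\Delta$ and $E$ runs over the
exceptional prime divisors. Let $x$ be a general $k$-linear combination of
generators of $\m$, and write $\operatorname{div}_X(x)=M_X+Y$. Put $B=A/xA$ and
$J=IB$, and let $M$, $Z$, $\Delta_Y$ be the restrictions of $M_X$, $Z_X$,
$\Delta_X$ to $Y$.

\begin{lemma}\label{adj}
The ring $B$ is normal, $Y\to\Spec B$ is a resolution, and $\Delta_Y$ is
effective without exceptional components. Moreover
\[
K_Y+2M\equiv D-\Delta_Y,\qquad\text{where}\quad
D=\sum_{m_E>0}(a_E+m_E)\,E|_Y .
\]
\end{lemma}

\begin{proof}
The divisor $Y$ is a general member of a free linear system. So it is regular,
and it contains no member of any given finite set of subvarieties. The singular
locus of $A$ has dimension at most one, hence meets $V(x)$ only in the closed
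point. Thus $Y\setminus M\to\Spec B\setminus\{\m\}$ is an isomorphism. Since $B$
is Cohen-Macaulay, it is normal.

The divisor $Y$ contains no curve of $\Delta_X\cap M_X$, so $\Delta_Y$ has no
exceptional component. If $m_E=0$, then for the same reason $E|_Y$ has no
exceptional component. It has no other component either, because $f(E)$ lies in
the singular locus; so $E|_Y=0$. Finally $Y\sim-M_X$, and adjunction gives
$K_Y+2M\sim(K_X+M_X)|_Y$.
\end{proof}

Define an integer $\kappa$ by
\[
\kappa=-Z\cdot(K_Y+2M).
\]

\begin{lemma}\label{RR}
$2\mu(I)\ge e(J)+\kappa+2$.
\end{lemma}

\begin{proof}
For an effective exceptional cycle $C$ on $Y$, Kato's Riemann-Roch formula
\cite{Ka} (see also \cite{OWY}) reads
\[
\ell\big(B/H^0(\calO_Y(-C))\big)
=-\tfrac12(C^2+K_YC)+h^1(\calO_Y)-h^1(\calO_Y(-C)).
\]
Subtract the formula for $C=M$, whose left side is $1$, from the formula for
$C=M+Z$. As $\m J\subset H^0(\calO_Y(-M-Z))$ and $e(J)=-Z^2$, Lemma
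\ref{section} gives
\[
\mu(I)-1\ge\tfrac12(e(J)+\kappa)+h^1(\calO_Y(-M))-h^1(\calO_Y(-M-Z)).
\]
The zero scheme of a general section of $\calO_Y(-Z)$ contains no exceptional
curve, so it is affine. Multiplication by this section therefore maps
$H^1(\calO_Y(-M))$ onto $H^1(\calO_Y(-M-Z))$, and the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem $\ref{three}$}]
By Lemma \ref{section}(2), it suffices to bound $e(J)$ by $2\mu(I)-4$,
$2\mu(I)-3$ and $2\mu(I)-2$, respectively. Since $Z$ is effective and
$\Delta_Y$ has no exceptional component, $Z\Delta_Y\ge0$. Hence $\kappa\ge-ZD$.
Recall that $-Z$ and $-M$ are nef, and that $-ZC>0$ for some exceptional curve
$C$.

If $(A,\Delta)$ is log canonical, then $a_E+m_E\ge0$ whenever $m_E>0$. So
$\kappa\ge0$, and Lemma \ref{RR} gives (3). If $(A,\Delta)$ is klt, then every
exceptional curve of $Y$ occurs in $D$ with a positive coefficient. So
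$\kappa\ge1$, which gives (2).

Let $A$ be canonical. Then $D\ge M$ and $Z\ge M$, so that
$\kappa\ge-ZM\ge-M^2=e(B)$. If $A$ is singular, then $e(B)\ge2$. If $A$ is
regular, then all $a_E$ are positive and the first inequality is strict. In
both cases $\kappa\ge2$, as required.

It remains to treat a Gorenstein log canonical ring $A$. Here we combine the
argument of Lipman and Teissier \cite{LT} with Gorenstein duality, in the spirit
of \cite{GIW}. Since $B$ is Gorenstein, we may choose $K_Y$ with exceptional
support. By Lemma \ref{adj} and negative definiteness, $K_Y+2M=D\ge0$. Let
$Q=(a,b)$ be a minimal reduction of $J$. The Koszul complex
\[
0\to\calO_Y(K_Y)\to\calO_Y(K_Y-Z)^{\oplus2}\to\calO_Y(K_Y-2Z)\to0
\]
is exact, and $H^1(\calO_Y(K_Y))=0$ by Grauert-Riemenschneider vanishing. Hence
\[
(\m J)^2\subset H^0(\calO_Y(K_Y-2Z))=Q\cdot H^0(\calO_Y(K_Y-Z))\subset Q .
\]
So the image $W$ of $\m J$ in the Artinian Gorenstein ring $R=B/Q$ satisfies
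$W^2=0$. It follows that $\ell(W)\le\ell(0:W)=\ell(R/W)$. As $a,b$ are linearly
independent in $J/\m J$, we obtain
\[
e(J)=\ell(R)\le2\,\ell(R/W)=2(\ell(B/\m J)-2)=2\mu(I)-4. \qedhere
\]
\end{proof}

\begin{exam}\label{sharp}
The cone over a smooth quartic surface is Gorenstein and log canonical, and
$I=\m$ gives equality in (1).

Next let $F(x_1,x_2)$ and $G(y_1,y_2)$ be squarefree forms of degrees
$a,b\ge2$. Let $H\subset\mathbb A^4$ be the hypersurface $F+G=0$, which has an
isolated singularity. The group $\mu_a\times\mu_b$ scales the $x_i$ and the
$y_j$ separately, and acts on $H$ freely in codimension one. Let $A_{a,b}$ be
the local ring of the quotient at the origin. The ring of invariants is a
hyperplane section of the tensor product of two Veronese rings. It is thus
standard graded and Cohen-Macaulay, with Hilbert series
\[
(1+(a-1)t)(1+(b-1)t)/(1-t)^3 .
\]
In particular $e(\m)=ab$ and $\mu(\m)=a+b+1$. We use the criterion of Flenner
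and Watanabe \cite{Fl,KW}: a positively graded normal Cohen-Macaulay ring with
negative $a$-invariant has rational singularities if it has them off the vertex.

\begin{enumerate}
\item[(i)] For $(a,b)=(3,5)$, the hypersurface $H$ has degree $15$ for the
weights $(5,5,3,3)$. So it is rational, hence canonical, and $A_{3,5}$ is klt by
\cite[Proposition 5.20]{KM}. We have $e(\m)=15=2\mu(\m)-3$. Thus (2) is sharp,
and a klt threefold need not satisfy (TD).
\item[(ii)] For $(a,b)=(4,4)$, $H$ is a cone over a smooth quartic, so
$A_{4,4}$ is log canonical. We have $e(\m)=16=2\mu(\m)-2$, and (3) is sharp.
\item[(iii)] Every $A_{a,b}$ is a rational singularity, since its $a$-invariant
is $-1$. The ratio $e(\m)/\mu(\m)$ is unbounded in this family.
\end{enumerate}
\end{exam}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic quotient singularities -- Examples where the inequality fails}
Let $d\ge4$ and $r\ge2$, and put $P=k[x_1,x_2,y_1,y_2,t_1,\dots,t_{d-4}]$. Let
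$A$ be the localization at the origin of the subring spanned by the monomials
$x^\alpha y^\beta t^\gamma$ with $|\alpha|\equiv|\beta|\pmod r$. This is a
Gorenstein normal toric ring, the quotient singularity of type
$\frac1r(1,1,-1,-1,0,\dots,0)$. In characteristic zero it is terminal by the
Reid-Tai criterion \cite[(4.11)]{Re}, because every nontrivial element of the
group has age $2$. For $d=4$ the singularity is isolated.

Give weight $1$ to the $x_i$ and $y_j$, and weight $2$ to the $t_l$.

\begin{thm}\label{counter}
Let $1\le s\le r/2$, and let $I\subset A$ be generated by the monomials of
weight at least $2s$. Then $I$ is integrally closed, and
\[
\LL(I)=s,\qquad \mu(I)\le2r+2+\binom{s+d-1}{d-1},\qquad e(I)=2s^{d-2}(r+2s).
\]
In particular, the ratio $e(I)/(\mu(I)\LL(I))$ is unbounded as $r$ and $s$ vary.
\end{thm}

\begin{proof}
The ideal $I$ is a valuation ideal, so it is integrally closed. Every monomial
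of $\m$ has weight at least $2$, and $(x_1y_1)^{s-1}\notin I$. Hence $\LL(I)=s$.

A monomial of $A$ with $|\alpha|\ne|\beta|$ is divisible in $A$ by a monomial of
degree $r$ in the $x_i$ or in the $y_j$. There are $2r+2$ of these, and they lie
in $I$. A monomial with $|\alpha|=|\beta|$ is a product of the $d$ elements
$x_iy_j$ and $t_l$. So $I$ is generated by the former monomials and the $s$-fold
products of the latter elements. This bounds $\mu(I)$.

It also shows that $IP$ has the reduction $KP+(t_1^s,\dots,t_{d-4}^s)$, where
\[
K=(x_1,x_2)^r+(y_1,y_2)^r+(x_1,x_2)^s(y_1,y_2)^s\subset k[x_1,x_2,y_1,y_2].
\]
Since $P$ has rank $r$ over the subring, $e(I)=s^{d-4}e(K)/r$. Up to its
boundary, the complement of the Newton polyhedron of $K$ consists of the points
$(\alpha,\beta)\in\mathbb R_{\ge0}^4$ for which $(|\alpha|,|\beta|)$ lies in the
quadrilateral $\Omega$ with vertices $(0,0)$, $(r,0)$, $(s,s)$, $(0,r)$. The
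diagonal cuts $\Omega$ into two triangles, and over each of them
$\iint uv\,du\,dv=rs^2(r+2s)/24$. Therefore
\[
e(K)=4!\iint_\Omega uv\,du\,dv=2rs^2(r+2s).
\]
For fixed $s$, the lower limit of $e(I)/(\mu(I)\LL(I))$ as $r\to\infty$ is thus
at least $s^{d-3}$.
\end{proof}

\begin{exam}
For $d=4$ there are only $(s+1)^2$ distinct $s$-fold products. Taking $r=36$ and
$s=14$, we get $\mu(I)\le299$ and
\[
3!\,(\mu(I)-3)\LL(I)\le24864<25088=e(I).
\]
So the isolated Gorenstein terminal singularity $\frac1{36}(1,1,-1,-1)$ does not
satisfy (TD).
\end{exam}

\begin{cor}\label{dichotomy}
Over an algebraically closed field of characteristic zero, the following
conditions on $d\ge2$ are equivalent$:$
\begin{enumerate}
\item[$(1)$] Every canonical singularity of dimension $d$ satisfies
$\mathrm{(TD)}$.
\item[$(2)$] Every Gorenstein terminal singularity of dimension $d$ satisfies
$\mathrm{(TD)}$.
\item[$(3)$] There is a constant $C$ such that $e(I)\le C\mu(I)\LL(I)$ for all
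integrally closed $\m$-primary ideals in all Gorenstein terminal singularities
of dimension $d$.
\item[$(4)$] $d\le3$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and
$(3)\Rightarrow(4)$ is Theorem \ref{counter}. The implication
$(4)\Rightarrow(1)$ is \cite[Theorem 1.2]{DS} for $d=2$, and Theorem \ref{three}
for $d=3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complete intersections in characteristic two}
Let $k$ be an infinite field of characteristic two, and let
$P=k[[X_1,\dots,X_N]]$ with maximal ideal $\n$. We write $\fb^{[2]}$ for the
ideal generated by the squares of the elements of $\fb$. The Frobenius map of
$P$ is flat \cite{Ku}, so that
\begin{equation}\label{flat}
\fb^{[2]}:h^2=(\fb:h)^{[2]},\qquad \ell(P/\fb^{[2]})=2^N\ell(P/\fb).
\end{equation}
Let $f_1,\dots,f_c\in\n$ be a regular sequence, and put $f=f_1\cdots f_c$ and
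$A=P/(f_1,\dots,f_c)$. By Fedder's criterion \cite{Fe}, $A$ is $F$-pure if and
only if $f\notin\n^{[2]}$, that is, if and only if some squarefree monomial
occurs in $f$.

\begin{thm}\label{CI}
Assume that $A$ is $F$-pure. In $(2)$ and $(3)$, assume that $d=\dim A\ge2$.
\begin{enumerate}
\item[$(1)$] $A$ is semistable.
\item[$(2)$] $e(I)\le(d-1)!\,\mu(I)\LL(I)$ for every integrally closed
$\m$-primary ideal $I$.
\item[$(3)$] If $f\n^2\not\subset\n^{[2]}$, then $A/xA$ is Lech-stable for
general $x\in\m$, and $A$ satisfies $\mathrm{(TD)}$.
\end{enumerate}
\end{thm}

By Fedder's criterion, the hypothesis of (3) holds if $A/(x,y)$ is $F$-pure for
some regular sequence $x,y$.

We shall bound the colength of $W^2$ in terms of that of $W$, and then iterate.
The first lemma produces a ``midpoint'' of two ideals. It is reminiscent of the
discrete Pr\'ekopa-Leindler inequality of Klartag and Lehec \cite{KL}.

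\begin{lemma}\label{mid}
Let $U,V\subset P$ be ideals of finite colength, and $y\in\n$. Let $\Lambda$ be
the ideal generated by all elements $y^{\lfloor b/2\rfloor}h$, where $b\ge0$ and
\[
h\in U,\ y^bh\in V\qquad\text{or}\qquad h\in V,\ y^bh\in U .
\]
Then $2\,\ell(P/\Lambda)\le\ell(P/U)+\ell(P/V)$.
\end{lemma}

\begin{proof}
The case $b=0$ shows that $\Lambda\supset U\cap V$. We have
\[
(U+V)/(U\cap V)=U/(U\cap V)\oplus V/(U\cap V).
\]
Decompose both summands into Jordan blocks for the action of $y$. Consider a
block of size $b$ in the first summand, generated by the class of $h\in U$. Then
$y^bh\in V$, so $y^{\lfloor b/2\rfloor}h\in\Lambda$. Hence $\Lambda/(U\cap V)$
contains at least half of this block. The same holds for the second summand.
Therefore
\[
2\,\ell(P/\Lambda)\le\ell(P/(U\cap V))+\ell(P/(U+V))=\ell(P/U)+\ell(P/V).
\qedhere
\]
\end{proof}

\begin{prop}[\textbf{Doubling}]\label{double}
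Let $g_1,\dots,g_c\in\n$ be a regular sequence. Put $g=g_1\cdots g_c$,
$B=P/(g_1,\dots,g_c)$ and $n=\dim B$. Suppose that an element $y\in\n$ and an
ideal $\fc\subset P$ have the following property$:$
\begin{center}
every ideal $\fb$ of $P$ with $gy\in\fb^{[2]}$ contains $\fc$.
\end{center}
Then for every ideal $W\subset B$ of finite colength,
\[
\ell\big(B/(W^2:\fc)\big)\le2^n\,\ell(B/W).
\]
In particular, if $gy\notin\n^{[2]}$ for some $y\in\n$, then $B$ is Lech-stable.
\end{prop}

\begin{proof}
Let $\fa\subset P$ be the preimage of $W$. Then $H=\fa^2+(g_1,\dots,g_c)$ is the
preimage of $W^2$. Order $\mathbb Z^c$ lexicographically. For
$\alpha\in\{0,1\}^c$ put $\bar\alpha=(1,\dots,1)-\alpha$ and
\[
\Phi_\alpha=\big(g^\beta\mid\beta\in\{0,1\}^c,\ \beta>\alpha\big),\qquad
U_\alpha=(\fa^{[2]}+\Phi_\alpha):g^\alpha ,
\]
where $g^\beta=g_1^{\beta_1}\cdots g_c^{\beta_c}$. The ideals
$\fa^{[2]}+\Phi_\alpha$ filter $P/\fa^{[2]}$, with successive quotients
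$P/U_\alpha$. By \eqref{flat},
\[
\sum_\alpha\ell(P/U_\alpha)=2^N\ell(B/W).
\]
There are $2^c$ terms and $n=N-c$. So we can fix an $\alpha$ with
\begin{equation}\label{pair}
\ell(P/U_\alpha)+\ell(P/U_{\bar\alpha})\le2\cdot2^n\,\ell(B/W).
\end{equation}

\begin{flushleft}
{\it Claim.} $g\,U_\alpha U_{\bar\alpha}\subset H^{[2]}$.
\end{flushleft}

Let $h\in U_\alpha$ and $h'\in U_{\bar\alpha}$. There are
$\varphi\in\Phi_\alpha$ and $\varphi'\in\Phi_{\bar\alpha}$ such that
$hg^\alpha-\varphi$ and $h'g^{\bar\alpha}-\varphi'$ lie in $\fa^{[2]}$. Their
product lies in $(\fa^2)^{[2]}$. Expanding it, we get $hh'g$ plus multiples of
elements $g^\gamma$ with $\gamma>(1,\dots,1)$. Such a $\gamma$ has an entry
equal to $2$, so $g^\gamma\in(g_1,\dots,g_c)^{[2]}$. This proves the claim.

\par\vspace{2mm}
Let $\Lambda$ be the ideal given by Lemma \ref{mid} for $U_\alpha$ and
$U_{\bar\alpha}$, and let $\lambda=y^{\lfloor b/2\rfloor}h$ be one of its
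generators. The claim gives $gy^bh^2\in H^{[2]}$. As
$2\lfloor b/2\rfloor+1\ge b$, we get $gy\lambda^2\in H^{[2]}$. By \eqref{flat}
this means that $gy\in(H:\lambda)^{[2]}$, whence $\fc\lambda\subset H$. Thus
$\Lambda\subset H:\fc$, and the inequality follows from Lemma \ref{mid} and
\eqref{pair}.

If $gy\notin\n^{[2]}$, we may take $\fc=P$. Then
$\ell(B/W^{2^i})\le2^{ni}\ell(B/W)$ for all $i$. Letting $i\to\infty$ gives
$e(W)\le n!\,\ell(B/W)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem $\ref{CI}$}]
(1) We have $ft\notin(\n,t)^{[2]}$ in $P[[t]]$. So $A[[t]]$ is Lech-stable by
Proposition \ref{double}, applied with $y=t$.

\par\vspace{2mm}\noindent
(3) Choose $y\in\n$ with $fy\n\not\subset\n^{[2]}$. By Nakayama's lemma,
$fxy\notin\n^{[2]}$ for general $x\in\n$. Apply Proposition \ref{double} to the
sequence $f_1,\dots,f_c,x$, and then use Lemma \ref{LechTD}.

\par\vspace{2mm}\noindent
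(2) We cut by the generic hyperplane. Put $k'=k(u_1,\dots,u_N)$,
$P'=k'[[X_1,\dots,X_N]]$ and $x=\sum u_iX_i$. The ring $A'=P'/(f_1,\dots,f_c)$
is the completion of $A(u)=A[u]_{\m A[u]}$, and $IA'$ has the same invariants
$e$, $\mu$, $\LL$ as $I$. For every Rees valuation $v$ of $I$, the Gauss
extension of $v$ takes the value $v(\m)$ at $x$. Hence $\m IA(u):x=IA(u)$, and
the same holds in $A'$. Put $B=A'/xA'$, $J=IB$ and $n=d-1$. By Lemma
\ref{section}, it suffices to show that
\begin{equation}\label{goal}
e(J)\le n!\,\ell(B/\m J).
\end{equation}

Note that $B$ is reduced. Indeed, $A$ is reduced, and $A(u)/(x)$ becomes a
localization of a polynomial ring over $A$ once any $X_i$ is inverted. So the
Cohen-Macaulay ring $A(u)/(x)$ is reduced. It is excellent, and $B$ is its
completion.

Since $k$ is infinite, there is a linear form $y$ \emph{with coefficients in}
$k$ such that $v(y)=v(\m B)$ for all Rees valuations $v$ of $J$. We check the
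hypothesis of Proposition \ref{double} for $g=fx$ and $\fc=yP'$. Suppose that
$fxy\in\fb^{[2]}$ for an ideal $\fb\subset P'$. The derivation
$\partial/\partial u_i$, acting on coefficients, kills $f$ and $y$. It also
kills squares, so it preserves $\fb^{[2]}$. Hence $fX_iy\in\fb^{[2]}$ for all
$i$, and so $fy^2\in\fb^{[2]}$. By \eqref{flat}, $f\in(\fb:y)^{[2]}$. As $f$
contains a squarefree monomial, $\fb:y$ is the unit ideal. Thus $y\in\fb$.

Now define $W_0=\m J$ and $W_{i+1}=W_i^2:y$. Proposition \ref{double} gives
$\ell(B/W_i)\le2^{ni}\ell(B/\m J)$. By induction on $i$,
\[
v(W_i)\ge2^iv(J)+v(y)
\]
for every Rees valuation $v$ of $J$. So $W_i\subset\overline{J^{2^i}}$. Since
$B$ is complete and reduced, there is an $a$ with $\overline{J^{j+a}}\subset J^j$
for all $j$ \cite[Theorem 9.1.2]{HS}. Therefore
$\ell(B/J^{2^i-a})\le2^{ni}\ell(B/\m J)$ for large $i$, and \eqref{goal}
follows.
\end{proof}

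\begin{rem}
The constant $(d-1)!$ in (2) is optimal, as the ideals $\overline{\m^j}$ with
$j\gg0$ show. For the cone over an ordinary smooth plane cubic, $I=\m$ gives
equality in (2), so $F$-purity alone does not imply (TD) when $d=2$. The rings
of Theorem \ref{counter} are Gorenstein and $F$-pure. Hence ``complete
intersection'' cannot be weakened to ``Gorenstein''.
\end{rem}

\begin{cor}\label{lift}
Let $K$ be an algebraically closed field of characteristic zero, and $O$ a
valuation ring of $K$ whose residue field $k$ has characteristic two. Let
$f_1,\dots,f_c\in O[X_1,\dots,X_N]$ have no constant terms, and assume that
their reductions form a regular sequence in $k[[X]]$. Put
$A=K[[X]]/(f_1,\dots,f_c)$.

If a squarefree monomial occurs in $f_1\cdots f_c$ with a unit coefficient, then
$A$ is semistable. If moreover its degree is at most $N-2$ and $\dim A\ge2$,
then $A$ satisfies $\mathrm{(TD)}$.
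\end{cor}

\begin{proof}
Let $g_1,\dots,g_b\in O[X]$ have no constant terms and reduce to a regular
sequence, and let $B_K$ and $B_k$ be the complete local rings that they define.
We claim that $B_K$ is Lech-stable if $B_k$ is.

For an $(X)$-primary ideal $W\subset K[X]$, the $O$-module $O[X]/(W\cap O[X])$
is finitely generated and torsion-free, hence free. So the image $W_k$ of
$W\cap O[X]$ in $k[X]$ has the same colength as $W$. If $W$ contains the $g_i$,
then $(W^j+(g_1,\dots,g_b))_k$ contains $W_k^j$ and the reductions of the $g_i$.
Therefore $\ell(B_K/W^jB_K)\le\ell(B_k/W_k^jB_k)$ for all $j$. It follows that
both rings have dimension $N-b$ and that $e(WB_K)\le e(W_kB_k)$. This proves the
claim.

Applying the claim to $A[[t]]$, we get semistability from Theorem \ref{CI}(1).
For (TD), fix $I$. The linear forms over $O$ with general reduction are Zariski
dense among the linear forms over $K$, so one of them, say $x$, satisfies
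$\m I:x=I$. Then $A/xA$ is Lech-stable by the claim and Theorem \ref{CI}(3), and
Lemma \ref{LechTD} applies.
\end{proof}

\begin{quest}
Does Theorem $\ref{CI}$ hold in odd characteristic? Is every log canonical
complete intersection of characteristic zero semistable?
\end{quest}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{What does the inequality say about singularities?}
We now show that semistability is also necessary, along surfaces. The idea of
stretching an ideal along a subvariety is familiar from the localization results
for Lech's inequality in \cite{MS}. Here we stretch in two directions at
different rates.

\begin{thm}\label{necessary}
Assume that $e(I)\le(d-1)!\,\mu(I)\LL(I)$ for every integrally closed
$\m$-primary ideal $I$. Then $A_\p$ is semistable for every prime $\p$ with
$\dim A/\p=2$ and $\dim A_\p=d-2$.
\end{thm}

\begin{proof}
We first record a length formula. Let $H_0\subset\dots\subset H_c=C$ be ideals
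of a local ring $C$, and let $z$ be a nonzerodivisor on $C/H_j$ for all $j<c$.
Then $(\sum H_jz^j):z=\sum H_{j+1}z^j$, so induction on $c$ gives
\begin{equation}\label{layers}
\ell\Big(C\big/\sum_jH_jz^j\Big)=\sum_j\ell\big(C/(H_j+zC)\big).
\end{equation}

Let $\fa=\sum\fa_jt^j$ be a proper ideal of finite colength in $T=A_\p[[t]]$. We
must show that $e(\fa)\le(d-1)!\,\ell(T/\fa)$. Write $\fa^i=\sum_j\fa_{ij}t^j$,
and let $\fb_{ij}$ be the contraction of $\fa_{ij}$ to $A$; it is $\p$-primary
or the unit ideal. Choose $u,w\in\m$ generating a reduction of $\m/\p$, and put
$\varepsilon=e((u,w);A/\p)$. For positive integers $N$ and $L$, set
\[
K_i=\sum_j\fb_{ij}u^{Nj},\qquad I=K_1+w^LA .
\]
Then $K_1^i\subset K_i$ and $\sqrt{K_i}=\sqrt{\p+uA}$ for $i\ge1$, so $I$ is
$\m$-primary. We estimate the three invariants of $\overline I$.

\begin{flushleft}
{\it Claim 1.} $\LL(\overline I)\le L+h$, where $h$ does not depend on $L$.
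\end{flushleft}

The element $w$ generates a reduction of $\m$ modulo $\p+uA$, hence modulo
$K_1$. So $\m^{h+1}\subset w\m^h+K_1$ for some $h$, and $\m^{L+h}\subset I$.

\begin{flushleft}
{\it Claim 2.} $\mu(\overline I)\le N\varepsilon\,\ell(T/\fa)+c_0$, where $c_0$
depends on neither $N$ nor $L$.
\end{flushleft}

By Lemma \ref{section}(1),
\[
\mu(\overline I)\le\ell(A/(\m K_1+wA))
\le\mu(K_1)+\sum_j\ell\big(A/(\fb_{1j}+(u^N,w))\big).
\]
The number $\mu(K_1)$ is bounded independently of $N$. Since $w$ is a
nonzerodivisor modulo $\fb_{1j}$, the $j$th summand is
$N\varepsilon\,\ell(A_\p/\fa_j)+O(1)$.

\begin{flushleft}
{\it Claim 3.} $e(I)\ge LN\varepsilon\,e(\fa)$.
\end{flushleft}

Let $\q$ be a minimal prime of $\p+uA$. Formula \eqref{layers} in $A_\q$, with
$z=u^N$, gives
\[
\ell(A_\q/K_iA_\q)=N\,\ell(T/\fa^i)\,\ell(A_\q/(\p+uA)A_\q).
\]
By the associativity formula, $e(w;A/K_i)=N\varepsilon\,\ell(T/\fa^i)$. Now
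$I^n\subset\sum_{i=0}^n(K_{n-i}:\m^\infty)w^{Li}$, and \eqref{layers} with
$z=w^L$ gives
\[
\ell(A/I^n)\ge L\sum_{i=1}^ne(w;A/K_i)=LN\varepsilon\sum_{i=1}^n\ell(T/\fa^i).
\]
As $\dim T=d-1$, the claim follows.

\par\vspace{2mm}
The hypothesis for $\overline I$ now yields
\[
LN\varepsilon\,e(\fa)\le(d-1)!\,\big(N\varepsilon\,\ell(T/\fa)+c_0\big)(L+h).
\]
Let $L\to\infty$, and then $N\to\infty$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[$(1)$] A Noetherian local ring $B$ with infinite residue field is
semistable if and only if $B[[s,t]]$ satisfies $\mathrm{(TD)}$.
\item[$(2)$] Let $A$ be normal, $\bbQ$-Gorenstein and essentially of finite type
over a field of characteristic zero. If $A$ satisfies $\mathrm{(TD)}$, then it
is log canonical outside a closed subset of dimension at most one.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $A=B[[s,t]]$. For general $x\in\m$, Weierstrass preparation identifies
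the completion of $A/xA$ with $\widehat B[[t]]$. So semistability implies (TD)
by Lemma \ref{LechTD}. Conversely, (TD) implies that $A_\p$ is semistable for
$\p=\m_BA$. The map $B\to A_\p$ is flat and its closed fiber is a field. It
therefore preserves colengths and multiplicities, and $B$ is semistable.

(2) A normal $\bbQ$-Gorenstein semistable local ring, essentially of finite type
in characteristic zero, is log canonical \cite[Theorem A]{MS}. Apply this to
$A_\p$ for all $\p$ with $\dim A/\p=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{When do only the powers of $\m$ have SRP?}
Let $G=\bigoplus_{n\ge0}\m^n/\m^{n+1}$. Let $V_e=k[X^e,X^{e-1}Y,\dots,Y^e]$,
graded so that the generators have degree one. We make no assumption on the
depth of $A$.

\begin{thm}\label{SRP}
Assume that $k$ is algebraically closed. Then the following conditions are
equivalent$:$
\begin{enumerate}
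\item[$(1)$] Every ideal with SRP is a power of $\m$.
\item[$(2)$] The ideals with SRP are exactly the $\m^n$ with $n\ge1$.
\item[$(3)$] $G\cong V_e$ for some $e\ge1$.
\end{enumerate}
If $A$ contains a field, they are also equivalent to
\begin{enumerate}
\item[$(4)$] $\widehat A\cong k[[X^e,X^{e-1}Y,\dots,Y^e]]$ for some $e\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $H(n)=\mu(\m^n)$. The implications $(2)\Rightarrow(1)$ and
$(4)\Rightarrow(3)$ are clear.

\par\vspace{2mm}\noindent
$(1)\Longrightarrow(3):$ Let $I$ be $\m$-primary. An ideal which is maximal
among those containing $I$ and needing at least $\mu(I)$ generators has SRP
(cf.\ \cite[Lemma 2.8]{PWY}). Hence
\begin{equation}\label{bound}
I\not\subset\m^{n+1}\ \Longrightarrow\ \mu(I)\le\max_{1\le j\le n}H(j).
\end{equation}
For $0\ne z\in\m$, this bounds $\mu(zA+\m^N)$ independently of $N$. So
$\dim A/zA\le1$. It follows that $A$ is a domain of dimension two.

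Put $e=e(A)$. For large $n$ we have $H(n+1)=H(n)+e$, and the maximum in
\eqref{bound} is $H(n)$. If $z\in\m^n$ has a nonzero class $z^*\in G_n$, then
\[
\mu(zA+\m^{n+1})=1+H(n+1)-\dim_kz^*G_1 .
\]
Thus $\dim_kz^*G_1\ge e+1$ for every nonzero $z^*\in G_n$, provided that $n$ is
large.

Let $\p\ne G_+$ be an associated prime of $G$. It is the annihilator of a
homogeneous element of arbitrarily large degree, so $\dim_k(G/\p)_1\ge e+1\ge2$.
As $k$ is algebraically closed, $\Proj G/\p$ is not a point. It is therefore an
integral curve of degree at most $e$ which spans a projective space of dimension
at least $e$. Such a curve is the rational normal curve of degree $e$, so
$G/\p\cong V_e$. By the associativity formula, $\p$ is the only associated prime
other than $G_+$, and $G_\p$ is a field. Hence $\p$ has finite length.

To see that $\p=0$, we use the Ratliff-Rush closures
$\widetilde{\m^n}=\bigcup_j(\m^{n+j}:\m^j)$, which equal $\m^n$ for large $n$
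\cite{RR}. The graded $G$-module
$\widetilde G=\bigoplus\widetilde{\m^n}/\widetilde{\m^{n+1}}$ has no
$G_+$-torsion. So the natural map $G\to\widetilde G$ induces an exact sequence
\[
0\to V_e\to\widetilde G\to C\to0
\]
with $C$ of finite length. Then $C$ embeds in $H^1_{G_+}(V_e)=0$. This means
that $\widetilde{\m^n}=\m^n+\widetilde{\m^{n+1}}$ for all $n$. Descending
induction gives $\widetilde{\m^n}=\m^n$ for all $n$, and so
$G=\widetilde G\cong V_e$.

\par\vspace{2mm}\noindent
$(3)\Longrightarrow(2):$ We argue as in \cite[Example 2.9]{PWY}. Let $I$ be an
$\m$-primary ideal of order $n$, and take $z\in I$ of order $n$. Since $G$ is a
Cohen-Macaulay domain, $A/zA$ is a one-dimensional Cohen-Macaulay ring of
multiplicity $en$. Hence $\mu(I)\le en+1=H(n)$. If $I$ has SRP, this forces
$I=\m^n$. Conversely, an ideal strictly containing $\m^n$ has order less than
$n$, so it has fewer than $H(n)$ generators.

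\par\vspace{2mm}\noindent
$(3)\Longrightarrow(4):$ We may assume that $A$ is complete, with coefficient
field $k$. Let $\mathfrak X$ be the formal completion of the blow-up of $\m$
along $E=\Proj G\cong\bbP^1$, and let $\mathcal I=\m\calO_{\mathfrak X}$. Then
$\mathcal I^j/\mathcal I^{j+1}\cong\calO_{\bbP^1}(ej)$, with space of sections
$G_j$. Hence $H^0(\calO_{\mathfrak X})=A$ and $H^0(\mathcal I)=\m$.

The sheaves $\calO_{\bbP^1}(ej)$ have no higher cohomology, so
$\operatorname{Pic}\mathfrak X\to\operatorname{Pic}E$ is bijective. Thus
$\calO_{\bbP^1}(1)$ lifts to a line bundle $\mathcal L$ with
$\mathcal L^{e}\cong\mathcal I$. Since $H^1(\calO_{\bbP^1}(ej+1))=0$, a basis of
$H^0(\calO_{\bbP^1}(1))$ lifts to sections $\xi,\eta$ of $\mathcal L$. The
elements $\xi^i\eta^{e-i}$ generate $\m$ and satisfy the relations of $V_e$. We
obtain a surjection $k[[X^e,\dots,Y^e]]\to A$. Its source is a domain of
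dimension $2=\dim A$, so it is an isomorphism.
\end{proof}

\begin{rem}
Theorem \ref{SRP} proves Conjecture \ref{C} under two assumptions, and both are
needed. Let $(S,\n)$ be a regular local ring of mixed characteristic with
algebraically closed residue field and $\n=(z_0,\dots,z_e)$, where
$\dim S=e+1\ge3$ and $z_0=p$. The quotient of $S$ by the $2\times2$ minors of
\[
\begin{pmatrix}z_0&\cdots&z_{e-1}\\z_1&\cdots&z_e\end{pmatrix}
\]
satisfies (3), but it is singular and contains no field. The ring
$\mathbb R[[x,y,z]]/(x^2+y^2+z^2)$ satisfies (2), by the proof of
$(3)\Rightarrow(2)$, but it is not a Veronese ring because its conic has no real
point.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
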